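# The exact complexity of the core in hedonic games with friends and enemies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of core and strict core existence in hedonic games with friends and enemies. Under enemy-oriented preferences, strict core existence is complete for $\Delta_2^p=\mathrm P^{\mathrm{NP}}$. It is therefore not $\Sigma_2^p$-complete, as had been suspected, unless the polynomial hierarchy collapses. Existence of a wonderfully stable partition is complete for $\Theta_2^p=\mathrm P^{\mathrm{NP}[\log]}$. These results solve the two remaining problems on this model in Woeginger's 2013 survey.

If friends and enemies instead have any fixed positive and negative rational values, such as $+1$ and $-1$, then core and strict core existence are both $\Sigma_2^p$-complete. This gives a dichotomy for additive hedonic games over every fixed finite set of rational values. We also answer a third question of Woeginger, on explicitly listed preferences, under the Exponential Time Hypothesis.

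## 1. Introduction

In a *hedonic game*, each player ranks the coalitions (nonempty sets of players) that contain her. For a partition $\Pi$ of the players, let $\Pi(x)$ be the part containing $x$.

- A coalition $S$ *blocks* $\Pi$ if every $x\in S$ strictly prefers $S$ to $\Pi(x)$.
- It *weakly blocks* $\Pi$ if every $x\in S$ weakly prefers $S$, and some $x\in S$ strictly prefers it.

A partition is *core stable* if no coalition blocks it, and *strictly core stable* if none weakly blocks it.

In the model of Dimitrov, Borm, Hendrickx and Sung [3], each player regards every other player as a friend or an enemy. A *friend-oriented* player first maximizes the number of her friends in her coalition, and then minimizes the number of her enemies. An *enemy-oriented* player has the opposite priorities.

Both are *additive* games: player $x$ has utility $u_x(S)=\sum_{y\in S\setminus\{x\}}v(x,y)$. They are the limits $t\to0$ and $t\to\infty$ of the games in which a friend has value $1$ and an enemy has value $-t$. An additive game is *symmetric* if $v(x,y)=v(y,x)$.

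### Previous results

Friend-oriented games always have a strictly core stable partition. Enemy-oriented games always have a core stable partition, but finding one is NP-hard [3]. Woeginger's survey [13] posed three problems on the model.

- **Problem 4.3** asks for the complexity of core verification in friend-oriented games. Chen, Csáji, Roy and Simola [2] proved it coNP-complete.
- **Problem 4.6** asks for the complexity of strict core existence in enemy-oriented games. Woeginger suggested that it might be $\Sigma_2^p$-complete, and Peters [9] repeated the question.
- **Problem 4.7** asks for the complexity of deciding whether a graph has a *wonderfully stable* partition. This is a partition into cliques that puts every vertex in a largest clique containing it.

For the last two problems, the best lower bound was DP-hardness, due to Rey, Rothe, Schadrack and Schend [11]. The best upper bounds were $\Sigma_2^p$ and $\Theta_2^p$, respectively [13]. See [4] for recent parameterized results.

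For general additive games, core existence is $\Sigma_2^p$-complete [14]. Peters [9] proved this for both the core and the strict core, using symmetric games with eight particular values. Ota et al. [8] proved it for asymmetric $n$-player games with values in $\{-n,0,1\}$. To our knowledge, no such result was known for any pair of values.

### New results

**Theorem 1.** In enemy-oriented games:

(a) Deciding whether a strictly core stable partition exists is $\Delta_2^p$-complete.

(b) Finding a core stable partition is $\mathrm{FP}^{\mathrm{NP}}$-complete. That is, one can be found in polynomial time with an NP oracle, and every function in $\mathrm{FP}^{\mathrm{NP}}$ can be evaluated in polynomial time from an arbitrary core stable partition of a single game constructed in polynomial time.

**Theorem 2.** Deciding whether a graph has a wonderfully stable partition is $\Theta_2^p$-complete.

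**Theorem 3.** Fix a finite set $\mathcal V$ of rationals, and consider additive games in which all values between distinct players lie in $\mathcal V$. If $\mathcal V$ contains both a positive and a negative number, then core existence and strict core existence are $\Sigma_2^p$-complete, even for symmetric games. Otherwise, a strictly core stable partition always exists.

The resulting classification is as follows.

| Preferences | Core existence | Strict core existence |
|---|---|---|
| Friend-oriented | always [3] | always [3] |
| Values $1,-t$, for any fixed rational $t>0$ | $\Sigma_2^p$-complete (new) | $\Sigma_2^p$-complete (new) |
| Enemy-oriented | always [3]; search is $\mathrm{FP}^{\mathrm{NP}}$-complete (new) | $\Delta_2^p$-complete (new) |

Woeginger's **Problem 3.1** concerns general hedonic games in which every player explicitly ranks all her coalitions. For input length $L$, he observed that core existence is in NP and can be decided in time $L^{O(\log\log L)}$. We show that this bound is optimal under the Exponential Time Hypothesis (ETH).

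**Theorem 4.** Assuming ETH, core existence with explicitly listed preferences cannot be decided in time $L^{o(\log\log L)}$, even for strict preferences. Thus, under ETH, the problem is neither in P nor NP-hard.

All hardness results for decision problems in Theorems 1–3 use polynomial-time many-one reductions.

## 2. The structure of the strict core

For an enemy-oriented game, let $G$ be the graph of mutual friendships. If a coalition is not a clique of $G$, then some member has an enemy in it. She strictly prefers every clique containing her, including her singleton.

Hence all parts of a core stable partition are cliques, and a partition into cliques can be weakly blocked only by a clique. Among cliques, every player prefers larger ones. We therefore identify the game with $G$.

Set $G_1=G$. As long as $G_i$ is nonempty, define
$$
k_i=\omega(G_i),\qquad L_i=\text{the union of all maximum cliques of }G_i,\qquad G_{i+1}=G_i-L_i,
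$$
where $\omega$ is the clique number. The *layers* $L_i$ partition $V(G)$. A *tiling* of $L_i$ is a partition of $L_i$ into cliques of size $k_i$.

**Lemma 5.** A partition is strictly core stable if and only if it consists of a tiling of each layer.

*Proof.* Let $\Pi$ be strictly core stable, and suppose inductively that it tiles $L_1,\dots,L_{i-1}$. Its remaining parts are cliques of $G_i$, so they have size at most $k_i$. If some $v\in L_i$ had $|\Pi(v)|<k_i$, then a maximum clique of $G_i$ through $v$ would weakly block. So $\Pi(v)$ is a maximum clique of $G_i$, and it lies in $L_i$. Thus $\Pi$ tiles $L_i$.

Conversely, suppose that $\Pi$ tiles every layer. Let $C$ be a clique that all its members weakly prefer to their parts, and let $L_i$ be the first layer it meets. Then $C\subseteq V(G_i)$, so $|C|\le k_i$. A member of $C\cap L_i$ has a part of size $k_i$, so $|C|=k_i$. Hence $C\subseteq L_i$, and no member strictly gains. ∎

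In particular, each player is indifferent among all strictly core stable partitions. A similar decomposition is known for housing markets with ties [10].

The layers can be computed in polynomial time using the NP queries "does $G_i$ have a clique of size $k$ containing $v$?". One further query per layer decides whether it has a tiling. This proves the upper bound in Theorem 1(a).

The upper bound in Theorem 1(b) follows from the algorithm of [3], which repeatedly removes one maximum clique.

## 3. Hardness in Theorem 1

We make successive layers answer adaptive NP queries. The difficulty is that each of these layers must have a tiling, whatever the answer is and however many witnesses there are. We use 3-colorings as witnesses, because the three cyclic shifts of one coloring cover every vertex–color pair exactly once.

The encoding of colorings by cliques is classical. The pendant cliques below are similar to those of Sung and Dimitrov [12].

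### 3.1 The source problem

For a Boolean formula $\varphi(x_1,\dots,x_m)$, define $z\in\{0,1\}^m$ recursively by
$$
z_i=1\iff \varphi\text{ has a satisfying assignment beginning with }z_1,\dots,z_{i-1},1 .
$$
Thus $z$ is the lexicographically largest satisfying assignment, or $0^m$ if there is none.

Krentel [6] proved that deciding whether $z_m=1$ is $\Delta_2^p$-complete. He also proved that every function in $\mathrm{FP}^{\mathrm{NP}}$ can be evaluated in polynomial time from the string $z$ of a single formula constructed in polynomial time.

The standard reductions from formulas to 3-SAT and from 3-SAT to 3-coloring [5] give a graph $F$ with the following properties.

- It contains a triangle $g_0,g_1,g_2$ and vertices $x_1,\dots,x_m$, each adjacent to $g_2$.
- An assignment $y\in\{0,1\}^m$ satisfies $\varphi$ if and only if the coloring $g_c\mapsto c$, $x_j\mapsto y_j$ extends to a proper 3-coloring of $F$.

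Let $h=|V(F)|$. A *lock* $\ell(j,b)$, for $b\in\{0,1\}$, is a new vertex adjacent to $g_2$, $g_b$ and $x_j$. When each $g_c$ has color $c$, the lock must have color $1-b$. This is possible exactly when $x_j$ has color $b$.

For $1\le i\le m$, let $H_i$ be a separate copy $F_i$ of $F$ together with the locks
$$
\ell_i(j,0),\ \ell_i(j,1)\quad(j<i)\qquad\text{and}\qquad \ell_i(i,1).
$$
Call $\ell_i(j,0)$ and $\ell_i(j,1)$ *opposite*. Obtain $H_i^*$ from $H_i$ by deleting $\ell_i(j,1-z_j)$ for every $j<i$. Then
$$
|V(H_i^*)|=h+i,\qquad H_i^*\text{ is 3-colorable}\iff z_i=1. \tag{1}
$$
The graphs $H_i^*$ are used only in the analysis.

### 3.2 Weighted items

We introduce three kinds of *items*, with weights $w$.

- The *ordinary items* are the vertices of $H_1,\dots,H_m$, each of weight $2$, and items $f_1,\dots,f_m$ with $w(f_i)=2(h+i)-1$. Let $B$ be their total weight.
- The *anchors* $a_1,\dots,a_m$ have weights $w(a_i)=(m-i+2)B$.
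- Every ordinary item has its own *pendant* item of weight $B$. The item $o=\ell_m(m,1)$ has two such pendants.

Define the *menus*
$$
Y_i=\{a_i\}\cup V(H_i)\cup\{\ell_r(i,0):r>i\},\qquad
N_i=\{a_i,f_i\}\cup\{\ell_r(i,1):r>i\}.
$$
Two distinct items are *compatible* if they lie in a common menu and are not opposite locks, or if one is a pendant of the other.

Let $H$ be the disjoint union of the $H_i$, with all other items added as isolated vertices. A set of items is *feasible* if its members are pairwise compatible and it induces a 3-colorable subgraph of $H$. Put
$$
Y_i^*=\{a_i\}\cup V(H_i^*)\cup\{\ell_r(i,0):r>i\},\qquad
X_i=\begin{cases}Y_i^*&\text{if }z_i=1,\\ N_i&\text{if }z_i=0.\end{cases}
$$
For $j<i$, the definitions give
$$
X_j\cap(Y_i\cup N_i)=\{\ell_i(j,1-z_j)\}. \tag{2}
$$
So the sets $X_i$ are pairwise disjoint, and removing $X_j$ leaves exactly the correct lock for $x_j$ in each later graph $H_i$.

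**Lemma 6.** Let $U$ be a set of items containing none of $a_1,\dots,a_{i-1}$, with $U\cap(Y_i\cup N_i)=Y_i^*\cup N_i$. Then $X_i$ is the unique heaviest feasible subset of $U$.

*Proof.* The set $N_i$ is feasible and weighs more than $w(a_i)$. A feasible set without an anchor weighs at most $2B\le w(a_i)$. A feasible set containing $a_r$ with $r>i$ otherwise contains only ordinary items, so it weighs at most $w(a_r)+B\le w(a_i)$. Hence every heaviest feasible subset $X$ of $U$ contains $a_i$, and so $X\subseteq Y_i\cup N_i$.

No item of $N_i\setminus\{a_i\}$ is compatible with an item of $Y_i\setminus\{a_i\}$. Indeed, these two sets are disjoint, and $f_i$ lies in no menu other than $N_i$. For $r>i$, the only other menu containing $\ell_r(i,1)$ is $Y_r$, and $Y_r\cap Y_i$ consists of the opposite lock $\ell_r(i,0)$. Therefore $X\subseteq Y_i^*$ or $X\subseteq N_i$.

We have
$$
w(Y_i^*)=w(a_i)+2(h+m)=w(N_i)+1.
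$$
Every proper subset of $Y_i^*$ weighs at most $w(Y_i^*)-2<w(N_i)$. The items of $Y_i^*$ are pairwise compatible, and they induce $H_i^*$ together with isolated vertices. By (1), $Y_i^*$ is feasible exactly when $z_i=1$. The lemma follows. ∎

### 3.3 The game

For each item $u$ and color $c\in\mathbb Z_3$, create a *bag* $K(u,c)$, which is a clique of $w(u)$ players. Join $K(u,c)$ completely to $K(u',c')$ whenever $u$ and $u'$ are compatible, unless $uu'\in E(H)$ and $c=c'$. There are no other edges. In particular, different bags of the same item are not joined.

This graph $G$ can be built in polynomial time, since all weights are polynomially bounded.

A *colored copy* of a feasible set $X$ is a set $\bigcup_{u\in X}K(u,\chi(u))$, where $\chi$ is a proper 3-coloring of $H[X]$. It is a clique of size $w(X)$. In any subgraph induced by a union of bags, every maximal clique is a colored copy of a feasible set. Moreover:

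> The colored copies given by $\chi$, $\chi+1$ and $\chi+2$ partition the union of all bags of the items in $X$. $\quad(3)$

**Proof of Theorem 1(a).** By (2), (3), Lemma 6 and induction, the layer $L_i$ for $i\le m$ is the union of all bags of the items in $X_i$. Each of these layers has a tiling.

After these $m$ layers, no anchor remains and all pendants remain. The item $o$ remains exactly when $z_m=0$. The remaining feasible sets of weight greater than $B$ are precisely the pairs consisting of an ordinary item and one of its pendants. The next layers remove these pairs in decreasing order of weight.

If $z_m=1$, the pairs are disjoint, so their layers have tilings by (3). The last layer consists of pendant bags with no edges between them, and it also has a tiling.

If $z_m=0$, the layer with clique size $B+2$ contains the three bags of $o$ and the six bags of its pendants. In a tiling, each of those six bags would need its own bag of $o$. So this layer has no tiling.

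By Lemma 5, $G$ has a strictly core stable partition if and only if $z_m=1$. ∎

**Proof of Theorem 1(b).** Form an induced subgraph $G^-$ as follows. For each $a_i$ and $f_i$, keep only the bag of color $0$. For each lock $\ell_r(j,b)$, keep only the bag of color $1-b$. Keep all bags of all other items. Every $X_i$ still has a colored copy in $G^-$, because a coloring of $H_i^*$ can be permuted so that each $g_c$ has color $c$.

Let $\Pi$ be any core stable partition of $G^-$. We show by induction that $\Pi$ contains a colored copy $C_i$ of each $X_i$.

Delete $C_1,\dots,C_{i-1}$ from $G^-$, and let $U$ be the set of items that still have a bag. It consists of the items outside $X_1\cup\dots\cup X_{i-1}$, together with vertices of $F_1,\dots,F_{i-1}$. The latter are not in $Y_i\cup N_i$, so Lemma 6 applies by (2).

No bag of an item in $X_i$ was deleted. Hence every maximum clique of the remaining graph is a colored copy of $X_i$. Some such clique is a part of $\Pi$, since otherwise any of them would block. This completes the induction.

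The part containing the bag of $a_i$ therefore has size $w(N_i)+z_i$. Thus $z$ can be read from $\Pi$. ∎

## 4. Wonderfully stable partitions

Membership in $\Theta_2^p$ was proved by Woeginger [13]. As Rey et al. [11] pointed out, the missing step for hardness is coDP-hardness: one must express an implication between two NP statements. We do this with a Cartesian product.

For a graph $A$, let $Q(A)$ have vertex set $V(A)\times\mathbb Z_3$. Join $(u,c)$ and $(u',c')$ if $u\ne u'$, unless $uu'\in E(A)$ and $c=c'$. Then $\omega(Q(A))\le |V(A)|$, with equality exactly when $A$ is 3-colorable. In that case, the cyclic shifts of a coloring partition $Q(A)$ into three maximum cliques. Let $Q^+(A)$ be $Q(A)$ with an added *apex* adjacent to every vertex.

In a Cartesian product of graphs, denoted by $\square$, two tuples are adjacent if they differ in exactly one coordinate and are adjacent in that coordinate. A *fiber* is a copy of one factor, obtained by fixing all other coordinates. Every clique lies in a fiber, because two neighbors of a tuple that differ from it in different coordinates are nonadjacent.

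**Lemma 7.** Let $A$ and $A'$ be graphs with $r\ge2$ and $r+1$ vertices, respectively. The graph
$$
Z(A,A')=Q^+(A)\ \square\ Q(A')\ \square\ K_r
$$
has no wonderfully stable partition if and only if $A$ is 3-colorable and $A'$ is not.

*Proof.* If $A'$ is 3-colorable, then $\omega(Z)=r+1$. Partitioning each $Q(A')$-fiber into three cliques of this size gives a wonderfully stable partition.

If neither graph is 3-colorable, then $\omega(Z)=r$. The $K_r$-fibers form a wonderfully stable partition.

Suppose that only $A$ is 3-colorable. Then $\omega(Z)=r+1$, and every vertex lies in a clique of this size. Every such clique lies in a $Q^+(A)$-fiber and contains its apex. A wonderfully stable partition would thus cover each of these fibers with a single clique of size $r+1$. But each has $3r+1$ vertices. ∎

**Proof of Theorem 2.** Consider a polynomial-time machine that makes $O(\log n)$ queries to SAT on inputs of length $n$. We may assume that the time and query bounds hold for every sequence of oracle answers. Given an input, enumerate the polynomially many answer sequences $\sigma$ that lead to rejection.

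For each such $\sigma$, use the NP-completeness of 3-coloring to construct graphs $A_\sigma$ and $A'_\sigma$ such that:

- $A_\sigma$ is 3-colorable exactly when all queries answered "yes" along $\sigma$ are satisfiable;
- $A'_\sigma$ is 3-colorable exactly when some query answered "no" along $\sigma$ is satisfiable.

Add isolated vertices to obtain the sizes required in Lemma 7. Then $Z(A_\sigma,A'_\sigma)$ has no wonderfully stable partition exactly when $\sigma$ is the correct answer sequence.

Output the disjoint union of these graphs and one isolated vertex. It has a wonderfully stable partition if and only if no rejecting sequence is correct, that is, if and only if the machine accepts. ∎

## 5. Any two values of opposite sign

We use the following result. It is the equivalence of statements (i)–(iii) in [9, Section 6].

**Theorem (Peters).** There is a polynomial-time reduction from a $\Sigma_2^p$-complete problem to symmetric additive games with integer values of absolute value at most $100$, such that yes-instances have a strictly core stable partition and no-instances have no core stable partition.

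We show that any two values of opposite sign can simulate these games.

**Proposition 8.** Fix rationals $\alpha,\beta>0$. Given a symmetric additive game $\Gamma$ with integer values written in unary, one can construct in polynomial time a symmetric additive game $\Gamma'$ with values in $\{\alpha,-\beta\}$ such that:

(i) if $\Gamma$ has a strictly core stable partition, then so does $\Gamma'$;

(ii) if $\Gamma'$ has a core stable partition, then so does $\Gamma$.

**Proof of Theorem 3, given Proposition 8.** If $\mathcal V$ contains both signs, Peters' theorem and the proposition give hardness of both problems. Membership in $\Sigma_2^p$ follows from the definitions. If $\mathcal V$ has no negative value, the partition with one part is strictly core stable. If it has no positive value, the partition into singletons is strictly core stable. ∎

To prove the proposition, we replace each player by a large clique and each value by a pseudorandom bipartite graph. The main task is to control coalitions that split these cliques.

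### 5.1 Construction

Rescale the two values to $q=1-p$ for friends and $-p$ for enemies, where $0<p<1$. Let $D\ge2$ be the denominator of $p$. Then $1/D\le p,q<1$.

Let $\Gamma$ have player set $[n]=\{1,\dots,n\}$ and values $w_{ij}$, with $w_{ii}=0$. Write $U_i(I)=\sum_{j\in I}w_{ij}$. Set
$$
W=\max\Bigl(1,\max_i\sum_j|w_{ij}|\Bigr),\qquad K=10DnW.
$$
Choose a prime $P$ with $K^5\le P\le2K^5$, and put
$$
M=DP^2,\qquad \gamma=\lfloor M/K^2\rfloor,\qquad r=3DW\gamma,\qquad \mu=q(M-1).
$$
All these numbers are polynomially bounded. From $M\ge K^{10}$ and $M/(2K^2)\le\gamma\le M/K^2$, we obtain
$$
256Dn^3M^2\le\gamma^3,\qquad
\gamma\le r\le\frac{M}{4W},\qquad
\gamma W+nr\le\frac{M}{25D}<\mu. \tag{4}
$$

Let $\Lambda$ be the additive group $\mathbb F_P^2\times\mathbb Z_D$, of order $M$. The next lemma adapts the standard construction of pseudorandom graphs from lines in a finite plane.

**Lemma 9.** For every integer $0\le d\le M$, one can construct in time polynomial in $M$ a set $A\subseteq\Lambda$ of size $d$ such that $\bigl|\sum_{a\in A}\chi(a)\bigr|\le2DP$ for every nontrivial character $\chi$ of $\Lambda$.

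*Proof.* Each of the $P+1$ lines $L$ through the origin of $\mathbb F_P^2$ gives a *slab* $(L\setminus\{0\})\times\mathbb Z_D$. The slabs are disjoint and have size $D(P-1)$. Let $A$ consist of $\lfloor d/(D(P-1))\rfloor\le P+1$ slabs and fewer than $DP$ further elements.

If $\chi$ is nontrivial on $\mathbb Z_D$, it sums to zero on every slab. Otherwise its kernel in $\mathbb F_P^2$ is one line, so it sums to $D(P-1)$ on one slab and to $-D$ on each of the other $P$. In either case the chosen slabs contribute at most $DP$ in absolute value. So do the further elements. ∎

For $i\ne j$, let $A_{ij}=A_{ji}$ be such a set of size $d_{ij}=pM+\gamma w_{ij}$. By (4), this is an integer between $0$ and $M$.

The players of $\Gamma'$ form *clusters* $V_i=\{i\}\times\Lambda$. Players in the same cluster are friends. For $i\ne j$, the players $(i,g)$ and $(j,g')$ are friends if $g+g'\in A_{ij}$, and enemies otherwise. This relation is symmetric.

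Write $V_I=\bigcup_{i\in I}V_i$. For $j\ne i$, each player in $V_i$ assigns total value $d_{ij}-pM=\gamma w_{ij}$ to $V_j$. Hence
$$
u_x(V_I)=\mu+\gamma U_i(I)\qquad(x\in V_i,\ i\in I). \tag{5}
$$

### 5.2 Utilities in arbitrary coalitions

Define a matrix $E$, indexed by the players of $\Gamma'$, whose diagonal blocks are zero and whose other blocks are
$$
E_{ij}(g,g')=\mathbf 1[g+g'\in A_{ij}]-d_{ij}/M.
$$
The block $E_{ij}$ annihilates constant vectors. It sends each nontrivial character $\chi$ to $\bigl(\sum_{a\in A_{ij}}\chi(a)\bigr)\overline\chi$. The characters form an orthogonal basis, so its operator norm is at most $2DP$. Consequently
$$
\|E\|^2\le(2nDP)^2=4Dn^2M.
$$

For a coalition $S$, write $s_j=|S\cap V_j|$. Every $x\in S\cap V_i$ satisfies
$$
u_x(S)=q(s_i-1)+\frac{\gamma}{M}\sum_j w_{ij}s_j+(E\mathbf 1_S)_x. \tag{6}
$$
Call $x\in S$ *typical in $S$* if $|(E\mathbf 1_S)_x|\le\gamma/4$. Call $S$ *close to* $I\subseteq[n]$ if $s_j\ge M-r$ for all $j\in I$ and $s_j\le r$ for all $j\notin I$.

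**Lemma 10.**

(a) In any family of disjoint coalitions, at most $\gamma/4$ players in total are not typical in their coalition.

(b) If $x\in V_i$ is typical in $S$ and $u_x(S)\ge\mu-\gamma$, then $s_i\ge M-r$.

(c) If $S$ is close to $I$, $i\in I$, and $x\in V_i$ is typical in $S$, then $u_x(S)\le\mu+\gamma\bigl(U_i(I)+\tfrac12\bigr)$.

*Proof.* (a) Summing over the family gives
$$
\sum_S\|E\mathbf 1_S\|^2\le\|E\|^2nM\le4Dn^3M^2.
$$
Each player who is not typical contributes more than $\gamma^2/16$. By (4), there are at most $64Dn^3M^2/\gamma^2\le\gamma/4$ such players.

(b) By (6), $q(M-s_i)\le\gamma+\gamma W+\gamma/4\le3\gamma W$. Since $q\ge1/D$, this gives $M-s_i\le r$.

(c) The first term of (6) is at most $\mu$, and the last is at most $\gamma/4$. The middle term differs from $\gamma U_i(I)$ by at most $\gamma Wr/M\le\gamma/4$. ∎

### 5.3 Proof of Proposition 8(i)

Let $\pi$ be strictly core stable in $\Gamma$, and put $\Pi=\{V_I:I\in\pi\}$. No singleton blocks $\pi$, so by (5) every player has utility at least $\mu$ in $\Pi$.

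Let $S$ be a coalition with $u_x(S)\ge u_x(\Pi(x))$ for all $x\in S$. We show that nobody strictly gains.

Let $I$ be the set of indices $i$ such that $V_i$ contains a player typical in $S$. By Lemma 10(a) and (b), $S$ is close to $I$. In particular, $S$ and $V_I$ differ in at most $nr$ players.

A player outside $V_I$ assigns total value at most $\gamma W$ to $V_I$. All individual values have absolute value at most $1$. If such a player belonged to $S$, her utility would therefore be at most $\gamma W+nr<\mu$. Hence $S\subseteq V_I$, and $I$ is nonempty.

For each $i\in I$, apply (5) and Lemma 10(c) to a typical member of $S\cap V_i$. This gives $U_i(\pi(i))\le U_i(I)+\tfrac12$. By integrality, $U_i(I)\ge U_i(\pi(i))$. Since $I$ does not weakly block $\pi$, equality holds for every $i\in I$. Thus
$$
u_x(V_I)=u_x(\Pi(x))\ge\mu\qquad(x\in V_I). \tag{7}
$$

Let $R=V_I\setminus S$, so $|R|\le nr$. If $R$ were nonempty, symmetry, (4) and (7) would give
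$$
0\ \ge\ \sum_{x\in S}\bigl(u_x(V_I)-u_x(S)\bigr)
=\sum_{y\in R}\bigl(u_y(V_I)-u_y(R)\bigr)
\ \ge\ |R|(\mu-nr)\ >\ 0.
$$
Here both sums equal the total value between $S$ and $R$. Therefore $S=V_I$, and by (7) nobody strictly gains. ∎

### 5.4 Proof of Proposition 8(ii)

Let $\Pi$ be core stable in $\Gamma'$. Let $Z$ be the set of players who are not typical in their part. By Lemma 10(a), $|Z|\le\gamma/4$.

For any nonempty $I\subseteq[n]$, the set $V_I\setminus Z$ is nonempty and does not block $\Pi$. Deleting $Z$ from $V_I$ changes each utility by at most $\gamma/4$. By (5), there are therefore $i\in I$ and $x\in V_i\setminus Z$ with
$$
u_x(\Pi(x))\ge\mu+\gamma\bigl(U_i(I)-\tfrac14\bigr). \tag{8}
$$

First apply (8) to $I=\{i\}$, and call the resulting player $x_i$. By Lemma 10(b), the part $C_i=\Pi(x_i)$ contains at least $M-r$ members of $V_i$. It is the only such part, since $r<M/2$.

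Define a partition $\pi$ of $[n]$ by placing $i$ and $j$ together exactly when $C_i=C_j$. Then $C_i$ is close to $\pi(i)$. Applying (8) and Lemma 10(c) to $x_i$ gives $U_i(\pi(i))\ge-\tfrac34$. By integrality, $U_i(\pi(i))\ge0$.

Suppose that $I$ blocks $\pi$. Then $U_i(I)\ge U_i(\pi(i))+1\ge1$ for all $i\in I$. Take $i$ and $x$ as in (8). Lemma 10(b) shows that $\Pi(x)=C_i$. Now (8) and Lemma 10(c) give
$$
U_i(I)-\tfrac14\le U_i(\pi(i))+\tfrac12,
$$
a contradiction. Hence $\pi$ is core stable. ∎

## 6. Explicitly listed preferences

In the problem $k\times k$ *Permutation Clique*, the input is a graph $J$ on $[k]\times[k]$. The question is whether $\{(i,\rho(i)):i\in[k]\}$ is a clique for some permutation $\rho$. Lokshtanov, Marx and Saurabh [7] proved that, under ETH, this cannot be decided in time $2^{o(k\log k)}$.

**Proof of Theorem 4.** Create $7k$ players: $r_i^+,r_i^-$ for $i\in[k]$, and $c_a,c'_a,c''_a,s_a,s'_a$ for $a\in[k]$. We use two kinds of special coalitions.

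- For all $i,a$, there is a *cell* coalition $T(i,a)=\{r_i^+,r_i^-,c_a\}$.
- For every pair of nonadjacent vertices $(i,a),(j,b)$ of $J$ with $i<j$, there is a *conflict* coalition $\{r_i^+,r_i^-,r_j^+,r_j^-,s_a,s'_b\}$. Distinct pairs give distinct coalitions.

The preference lists begin as follows.

- Player $r_i^\pm$ gives score $\pm2a$ to $T(i,a)$, and score $\pm2a+1$ to every conflict coalition arising from a pair containing $(i,a)$. She lists these coalitions by decreasing score.
- Players $s_a$ and $s'_a$ list their conflict coalitions.
- Player $c_a$ lists her cell coalitions, then $\{c_a,c'_a\}$, then $\{c_a,c''_a\}$.
- Player $c'_a$ lists $\{c'_a,c''_a\}$, then $\{c_a,c'_a\}$.
- Player $c''_a$ lists $\{c_a,c''_a\}$, then $\{c'_a,c''_a\}$.

Every player ranks her singleton next, and all other coalitions below it. Ties are broken arbitrarily. The cyclic preferences on $c_a,c'_a,c''_a$ are Ballester's gadget [1].

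Suppose that $\Pi$ is core stable. Its parts must be singletons or coalitions named above. If some $c_a$ is not in a cell coalition, then one of $c_a,c'_a,c''_a$ is alone. She blocks together with the player whose favorite pair contains her.

Hence every $c_a$ is in a cell coalition. These coalitions are $T(i,\rho(i))$ for a permutation $\rho$, and all players $s_a,s'_a$ are alone.

Both $r_i^+$ and $r_i^-$ prefer a conflict coalition involving $(i,a)$ to $T(i,\rho(i))$ exactly when
$$
2a+1>2\rho(i)\quad\text{and}\quad -2a+1>-2\rho(i),
$$
that is, when $a=\rho(i)$. A conflict coalition therefore blocks exactly when $\rho$ selects both of its vertices. Since none blocks, $\rho$ defines a clique.

Conversely, suppose that $\rho$ defines a clique. Take the coalitions $T(i,\rho(i))$, the pairs $\{c'_a,c''_a\}$, and singletons for all other players. No conflict coalition blocks, by the calculation above. Any other cell coalition $T(i,a)$ makes one of $r_i^\pm$ worse off. A pair containing $c_a$ makes $c_a$ worse off. Singletons and lower-ranked coalitions cannot block. So this partition is core stable.

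The game has length $L=2^{\Theta(k)}$ and can be written down in time $2^{O(k)}$. An algorithm with running time $L^{o(\log\log L)}$ would solve Permutation Clique in time $2^{o(k\log k)}$, contradicting ETH.

Finally, if the problem were NP-hard, its $L^{O(\log\log L)}$ algorithm would solve 3-SAT in quasipolynomial time. This also contradicts ETH. ∎

## References

1. C. Ballester. NP-completeness in hedonic games. *Games and Economic Behavior* 49 (2004).
2. J. Chen, G. Csáji, S. Roy, S. Simola. Hedonic games with friends, enemies, and neutrals: Resolving open questions and fine-grained complexity. *AAMAS 2023*. arXiv:2203.09655.
3. D. Dimitrov, P. Borm, R. Hendrickx, S. C. Sung. Simple priorities and core stability in hedonic games. *Social Choice and Welfare* 26 (2006).
4. M. Durand, L. Erlacher, J. Müller Vistisen, S. Simola. Parameterized complexity of hedonic games with enemy-oriented preferences. arXiv:2502.13703 (2025).
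5. M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science* 1 (1976).
6. M. W. Krentel. The complexity of optimization problems. *Journal of Computer and System Sciences* 36 (1988).
7. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM Journal on Computing* 47 (2018).
8. K. Ota, N. Barrot, A. Ismaili, Y. Sakurai, M. Yokoo. Core stability in hedonic games among friends and enemies: Impact of neutrals. *IJCAI 2017*.
9. D. Peters. Precise complexity of the core in dichotomous and additive hedonic games. *ADT 2017*. arXiv:1509.02333.
10. T. Quint, J. Wako. On houseswapping, the strict core, segmentation, and linear programming. *Mathematics of Operations Research* 29 (2004).
11. A. Rey, J. Rothe, H. Schadrack, L. Schend. Toward the complexity of the existence of wonderfully stable partitions and strictly core stable coalition structures in enemy-oriented hedonic games. *Annals of Mathematics and Artificial Intelligence* 77 (2016).
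12. S. C. Sung, D. Dimitrov. On core membership testing for hedonic coalition formation games. *Operations Research Letters* 35 (2007).
13. G. J. Woeginger. Core stability in hedonic coalition formation. *SOFSEM 2013*. arXiv:1212.2236. Problem numbers refer to the arXiv version.
14. G. J. Woeginger. A hardness result for core stability in additive hedonic games. *Mathematical Social Sciences* 65 (2013).
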